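\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\title[A short proof of a bound for $A/A+A$]{A short proof of a bound for the size of the set $A/A+A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every finite set $A$ of positive reals satisfies
$$|A/A+A| \gg |A|^{\frac32+\frac1{26}}.$$
This is a theorem of Roche-Newton with its logarithmic factor removed. The only result quoted in the proof is the Szemer\'edi--Trotter Theorem.
\end{abstract}
\maketitle

\section{Introduction}

For a finite set $A$ of positive reals, write
$$A+A=\{a+b:a,b\in A\},\qquad AA=\{ab:a,b\in A\},\qquad A/A=\{a/b:a,b\in A\}.$$
The sum-product problem of Erd\H{o}s and Szemer\'edi asks how small the first two sets can be at the same time. By adding points of $A\times A$ on neighbouring lines through the origin, Solymosi \cite{solymosi} showed that
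$$\max\{|A+A|,|AA|\}\gg \frac{|A|^{4/3}}{\log^{1/3}|A|}.$$
Konyagin and Shkredov \cite{KS} went past $4/3$ by letting each line interact with a whole cluster of its neighbours. See \cite{JS} for recent bounds, and \cite{BSSZ} for the proof that over the reals the true exponent is less than $2$.

This note concerns the set
$$A/A+A=\{a/b+c:a,b,c\in A\}.$$
Balog \cite{balog} adapted Solymosi's argument to obtain $|A/A+A|\gg|A|^{3/2}$, and Shkredov \cite{shkredov} raised the exponent to $\frac32+\frac1{82}$, up to a logarithmic factor. Roche-Newton \cite{RN} then brought in clusters and proved the following.

\begin{theorem}[Roche-Newton]\label{thm:old}
If $A$ is a finite set of at least two positive reals, then
$$|A/A+A|\gg\frac{|A|^{\frac32+\frac1{26}}}{\log^{5/6}|A|}.$$
\end{theorem}

Our purpose is to give a simpler proof, which also loses no logarithm.

\begin{theorem}\label{thm:main}
Every finite set $A$ of positive reals satisfies
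$$|A/A+A|\gg|A|^{\frac32+\frac1{26}}.$$
\end{theorem}

Larger exponents are now known. Up to logarithmic factors, Zhi \cite{zhi} has obtained $74/47$ for $A/A+A$ and $436/277$ for $AA+A$, through a longer development that combines popular sums, fractional energies, weighted collisions and incidence estimates. Theorem \ref{thm:main} does not improve on these exponents, and its interest lies in the proof.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

If $A/A$ is large, the theorem follows from an inequality of Elekes, Nathanson and Ruzsa \cite{ENR}. Otherwise, at least half of $A\times A$ lies on rich lines through the origin. For $p,q\in A\times A$ and $w\in A$, both coordinates of
$$p+q/w$$
belong to $A/A+A$. We take $p$ on a rich line and $q$ on one of the next $M$ rich lines, and show that these sums do not coincide too often. The sums are Balog's, and the use of $M$ neighbours is due to Konyagin and Shkredov. The dichotomy on $|A/A|$, and the division of the coincidences into cases below, are taken from \cite{RN}.

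In \cite{RN}, a single point $q$ is selected on each line, by averaging over one type of coincidence. The other type is then controlled through the quantity $d(A)=\min_{C\neq\emptyset}|AC|^2/(|A||C|)$, which has to be estimated by a second vector sum argument.

Here we let $q$ vary throughout. Every non-trivial coincidence then leads to an equation of the form $\alpha u+\beta xy=\gamma v$, where the product $xy$ comes from $q/w$, and the Szemer\'edi--Trotter Theorem applies to this equation directly. So $d(A)$, the second vector sum argument and the selection of points all disappear. The count does not need the lines to be equally rich, which removes the dyadic decomposition too. What remains is one application of the Cauchy--Schwarz inequality, with all parameters fixed at the start.

Two related simplifications should be mentioned. Lund \cite{lund} shortened a clustering argument for $(A+A)/(A+A)$ by choosing the points at random, separately for each pair of lines. Li and Shen \cite{LS} used a single richness threshold to avoid the logarithm in Solymosi's argument for ratio sets.

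\section{Notation and preliminary results}

The notations $X\ll Y$, $Y\gg X$ and $X=O(Y)$ all mean that $X\le CY$ for an absolute constant $C$. We write $A^{-1}=\{1/a:a\in A\}$.

\begin{theorem}[Szemer\'edi--Trotter \cite{ST}]\label{thm:SzT}
A finite set $P$ of points and a finite set $L$ of lines in $\mathbb R^2$ determine $O\big((|P||L|)^{2/3}+|P|+|L|\big)$ incidences.
\end{theorem}

We use it only through the following standard consequence.

\begin{lemma}\label{lem:count}
Let $U,V,X,Y\subset\mathbb R$ each have between $n^{1/2}$ and $n$ elements, and let $\alpha,\beta,\gamma$ be non-zero reals. Then the equation
$$\alpha u+\beta xy=\gamma v,\qquad (u,v,x,y)\in U\times V\times X\times Y,$$
has $O\big((|U||V||X||Y|)^{2/3}\big)$ solutions.
\end{lemma}

\begin{proof}
The solutions are the incidences between $P=Y\times V$ and the set $L$ of the $|U||X|$ distinct lines $\{(y,v):\gamma v=\beta xy+\alpha u\}$. Both $|P|$ and $|L|$ lie in $[n,n^2]$, so each is at most $(|P||L|)^{2/3}$. Now apply Theorem \ref{thm:SzT}.
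\end{proof}

The next lemma is the case of the inequality from \cite{ENR} that was used in \cite{RN}. We include an elementary proof, which is Solymosi's consecutive differences argument \cite{solymosi2}.

\begin{lemma}\label{lem:ENR}
If $A$ is a finite set of positive reals, then $|A/A+A|\gg|A/A|^{3/4}|A|^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $|A|\ge2$. Put $S=A/A+A$ and list $A/A$ as $r_0<\dots<r_m$. Since $A/A$ is closed under reciprocals, for $1\le i\le m$ and $a,b\in A$ the intervals
$$I=(r_{i-1}+a,\ r_i+a],\qquad J=(r_i^{-1}+b,\ r_{i-1}^{-1}+b]$$
have their endpoints in $S$. The ratio of their lengths is $r_{i-1}r_i$, which determines $i$. Hence $(I,J)$ determines $(i,a,b)$.

Call an interval $(s,s']$, with $s<s'$ in $S$, \emph{short} if it contains at most $4|S|/m$ elements of $S$. There are at most $4|S|^2/m$ short intervals. For fixed $a$ the $m$ intervals $I$ are disjoint, so at most a quarter of them are not short, and likewise for $J$ with $b$ fixed. Thus $I$ and $J$ are both short for at least half of the triples $(i,a,b)$. This gives $m|A|^2/2\le(4|S|^2/m)^2$, and the lemma follows because $m\ge|A/A|/2$.
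\end{proof}

\section{Proof of the main theorem}

Put
$$n=|A|,\qquad S=A/A+A,\qquad \tau=\lceil n^{8/13}\rceil,\qquad M=\lceil n^{1/13}\rceil.$$
We must show that $|S|\gg n^{20/13}$, and may assume that $n$ is large enough to have $M\le n/4$.

\subsection{Rich lines}

If $|A/A|\ge\frac12n^{18/13}$, then Lemma \ref{lem:ENR} gives $|S|\gg n^{20/13}$. So suppose that $|A/A|<\frac12n^{18/13}$.

The set $A\times A$ is covered by $|A/A|$ lines through the origin. Call such a line \emph{rich} if it contains at least $\tau$ points of $A\times A$. The other lines contain at most $n^{8/13}|A/A|<n^2/2$ points in total. Let $\la_1<\dots<\la_N$ be the slopes of the rich lines, and put
$$A_i=\{a\in A:\la_ia\in A\},$$
so that $\tau\le|A_i|\le n$. The last $M$ rich lines contain at most $Mn\le n^2/4$ points, and therefore
\begin{equation}\label{mass}
\frac{n^2}4\le\sum_{i\le N-M}|A_i|\le n^2.
\end{equation}
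For each $j$, fix any subset $X_j\subset A_j$ of size $\tau$.

\subsection{Clustering setup}

Let $\Omega$ be the set of tuples $\omega=(i,j,a,x,w)$ with
$$1\le i\le N-M,\qquad i<j\le i+M,\qquad a\in A_i,\qquad x\in X_j,\qquad w\in A.$$
By \eqref{mass}, $|\Omega|\ge M\tau n^3/4\ge n^{48/13}/4$. Define $F:\Omega\to S\times S$ by
$$F(\omega)=(a,\la_ia)+\frac1w(x,\la_jx),$$
and let $\mathcal E$ be the number of pairs $(\omega,\omega')\in\Omega^2$ with $F(\omega)=F(\omega')$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|S|^2\ge|\Omega|^2/\mathcal E.
\end{equation}

Suppose that $F(\omega)=F(\omega')$, where $\omega=(i,j,a,x,w)$ and $\omega'=(k,l,a',x',w')$. Since all elements of $A$ are positive, the slope of this common vector lies in both of the open intervals $(\la_i,\la_j)$ and $(\la_k,\la_l)$. Consequently
\begin{equation}\label{order}
\max\{i,k\}<\min\{j,l\}.
\end{equation}
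As $j\le i+M$ and $l\le k+M$, it follows that $j$, $k$ and $l$ are all within $2M$ of $i$.

Subtracting $\la_l$ times, or $\la_k$ times, the first coordinate of $F(\omega)=F(\omega')$ from the second gives
\begin{align}
(\la_i-\la_l)\,a+(\la_j-\la_l)\,\frac xw&=(\la_k-\la_l)\,a',\label{eq1}\\
(\la_i-\la_k)\,a+(\la_j-\la_k)\,\frac xw&=(\la_l-\la_k)\,\frac{x'}{w'}.\label{eq2}
\end{align}

\subsection{Bounding $\mathcal E$}

By symmetry, at the cost of a factor $2$, we need only count the pairs with $|A_k|\le|A_i|$. Fix $i,j,k,l$ satisfying this and \eqref{order}, and fix one of the $\tau$ values of $x'$. Then $(a,x,w)$ determines $a'$ and $w'$ through \eqref{eq1} and \eqref{eq2}, so it suffices to count triples $(a,x,w)$. Every set to which we apply Lemma \ref{lem:count} below has size between $\tau\ge n^{1/2}$ and $n$.

\medskip
\noindent\emph{Case 1: $l=j$ and $k=i$.} There are at most $|A_i|\tau n$ triples.

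\medskip
\noindent\emph{Case 2: $l=j$ and $k\ne i$.} By \eqref{order}, the three coefficients in \eqref{eq2} are non-zero. Apply Lemma \ref{lem:count} to this equation with $(U,V,X,Y)=(A_i,x'A^{-1},X_j,A^{-1})$. Since $|A_i|\ge\tau$, the number of triples is
$$\ll(|A_i|\tau n^2)^{2/3}\le|A_i|\tau^{1/3}n^{4/3}.$$

\medskip
\noindent\emph{Case 3: $l\ne j$.} By \eqref{order}, the three coefficients in \eqref{eq1} are non-zero. Apply Lemma \ref{lem:count} to this equation with $(U,V,X,Y)=(A_i,A_k,X_j,A^{-1})$. Since $|A_k|\le|A_i|\le n$, the number of triples is
$$\ll(|A_i||A_k|\tau n)^{2/3}\le|A_i|\tau^{2/3}n.$$

\subsection{Concluding the proof}

For each $i$, the numbers of choices of $(j,k,l)$ in the three cases are $O(M)$, $O(M^2)$ and $O(M^3)$ respectively. Summing over all the indices and over $x'$, and using \eqref{mass}, we get
\begin{align*}
\mathcal E&\ll\tau\sum_{i\le N-M}|A_i|\left(M\tau n+M^2\tau^{1/3}n^{4/3}+M^3\tau^{2/3}n\right)\\
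&\ll n^{8/13}\cdot n^2\left(n^{22/13}+n^{22/13}+n^{64/39}\right)\ll n^{56/13}.
\end{align*}
Now \eqref{CS} gives $|S|^2\gg n^{96/13-56/13}=n^{40/13}$. That is,
$$|A/A+A|\gg|A|^{20/13}=|A|^{\frac32+\frac1{26}},$$
which proves Theorem \ref{thm:main}. \qed

\end{document}
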